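\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}

\newtheorem*{MV}{Main Theorem}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[A short proof of the Mari\~no-Vafa formula]
{A short proof of the Mari\~no-Vafa formula for Hodge integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Mari\~no-Vafa formula from a dimension count on the moduli
spaces of ordinary stable maps to $\bP^1$. The proof uses no relative stable
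maps, no Hurwitz numbers, and no previously evaluated Hodge integrals.
\end{abstract}

\maketitle

\section{Introduction}

On the moduli stack $\Mbar_{g,n}$ of stable curves, write $\psi_i$ for the
cotangent class at the $i$-th marking, $\bE$ for the Hodge bundle, and
$\lambda_j=c_j(\bE)$. Put
$$
\Lambda_g^\vee(u)=u^g-\lambda_1u^{g-1}+\cdots+(-1)^g\lambda_g.
$$
A partition $\mu$ has size $|\mu|$ and length $l(\mu)$. The group $\Aut(\mu)$
permutes its equal parts, and $z_\mu=|\Aut(\mu)|\prod_i\mu_i$. For
$\mu\neq\emptyset$, the Hodge integrals studied here are
\begin{align*}
\cC_{g,\mu}(\tau)={}&-\frac{\ii^{\,|\mu|+l(\mu)}}{|\Aut(\mu)|}
[\tau(\tau+1)]^{l(\mu)-1}
\prod_{i=1}^{l(\mu)}\frac{\prod_{a=1}^{\mu_i-1}(\mu_i\tau+a)}{(\mu_i-1)!}\\
&\cdot\int_{\Mbar_{g,l(\mu)}}
\frac{\Lambda_g^\vee(1)\Lambda_g^\vee(-\tau-1)\Lambda_g^\vee(\tau)}
{\prod_{i=1}^{l(\mu)}(1-\mu_i\psi_i)}.
\end{align*}
When $g=0$ and $l(\mu)\le2$, the integral stands for $|\mu|^{l(\mu)-3}$.
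With variables $p_1,p_2,\dots$ and $p_\mu=\prod_ip_{\mu_i}$, set
$$
\cC_\mu(\lambda;\tau)=\sum_{g\ge0}\lambda^{2g-2+l(\mu)}\cC_{g,\mu}(\tau),
\qquad
\cC(\lambda;\tau;p)^\bullet
=\exp\sum_{\mu\ne\emptyset}\cC_\mu(\lambda;\tau)p_\mu.
$$

On the combinatorial side, let $\chi_\nu(\mu)$ be the value of the irreducible
character $\chi_\nu$ of $S_{|\nu|}$ on permutations of cycle type $\mu$, and put
$$
s_\nu=\sum_{|\mu|=|\nu|}\frac{\chi_\nu(\mu)}{z_\mu}p_\mu,\qquad
\kappa_\nu=|\nu|+\sum_i(\nu_i^2-2i\nu_i),
$$
$$
V_\nu(\lambda)=\prod_{1\le a<b\le l(\nu)}
\frac{\sin[(\nu_a-\nu_b+b-a)\lambda/2]}{\sin[(b-a)\lambda/2]}
\prod_{a=1}^{l(\nu)}\prod_{v=1}^{\nu_a}
\frac{1}{2\sin[(v-a+l(\nu))\lambda/2]},
$$
$$
R(\lambda;\tau;p)^\bullet
=\sum_{|\nu|\ge0}e^{\ii(\tau+\frac12)\kappa_\nu\lambda/2}\,V_\nu(\lambda)\,s_\nu.
$$

\begin{MV}[Mari\~no-Vafa formula]
\begin{equation}\label{eqn:MV}
\cC(\lambda;\tau;p)^\bullet=R(\lambda;\tau;p)^\bullet.
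\end{equation}
\end{MV}

The coefficients of $p_\mu$ on both sides lie in $\bC[\tau]((\lambda))$.
Taking logarithms gives the connected form of the formula.

Mari\~no and Vafa \cite{MV} predicted \eqref{eqn:MV} by matching Chern-Simons
theory with the calculations of Katz and Liu \cite{KL}. It was proved by Liu,
Liu and Zhou \cite{LLZ1,LLZ2} and by Okounkov and Pandharipande \cite{OP1}.
The shortest earlier proof we know is a later variant of the first, based on a
convolution equation \cite[Sections 4.2 and 5]{Liu}. It requires J.~Li's spaces
of relative stable maps and their virtual classes \cite{Li1,Li2}, localization
on those spaces \cite{GV}, the identification of integrals over unparametrized
targets with double Hurwitz numbers through the branch morphism, and the values
of $\int_{\Mbar_{g,1}}\lambda_g\psi_1^{2g-2}$ from \cite{FP1}. The proof in
\cite{OP1} works with ordinary stable maps, but takes as input the ELSV formula
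\cite{ELSV}, as well as the $\lambda_g$ formula and the rank computations of
\cite{FP2}. A third route goes through topological recursion \cite{Eyn,BDKS}
and rests on the Witten-Kontsevich theorem.

None of these results is used below. From geometry we take only the
localization formula for ordinary stable maps to $\bP^1$ \cite{GP}, the dilaton
equation, and Mumford's relation \cite{Mum}
\begin{equation}\label{eqn:Mumford}
c(\bE)\,c(\bE^\vee)=1.
\end{equation}

To explain the argument, give $p_m$ degree $m$ and let $B_d$ be the degree $d$
part of $\bQ[p_1,p_2,\dots]$. A subscript $d$ on a series in $p$ will denote
its degree $d$ part. For the bilinear form
$\langle p_\mu,p_\nu\rangle=z_\mu\delta_{\mu\nu}$, the adjoint of $p_m$ is
$m\,\pa/\pa p_m$. Hence the join and cut operators
$$
J=\frac12\sum_{i,j\ge1}ij\,p_{i+j}\frac{\pa^2}{\pa p_i\pa p_j},\qquad
J^*=\frac12\sum_{i,j\ge1}(i+j)\,p_ip_j\frac{\pa}{\pa p_{i+j}}
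$$
are adjoint to each other. Let $K=J+J^*$. Following \cite{Zho,LLZ1}, we show
that the two sides of \eqref{eqn:MV} obey the same cut-and-join equation.

\begin{Theorem}\label{thm:R}
$\pa R^\bullet/\pa\tau=\ii\,\lambda\,KR^\bullet$.
\end{Theorem}

\begin{Theorem}\label{thm:C}
$\pa\cC^\bullet/\pa\tau=\ii\,\lambda\,K\cC^\bullet$.
\end{Theorem}

In each degree $d$ this is a linear ordinary differential equation. The Main
Theorem therefore follows once the two sides are known to agree at $\tau=0$.

What is new is the proof of Theorem \ref{thm:C}. Localization writes a
descendent integral on the space of stable maps as the pairing of two vectors
in $B_d$, one for each fixed point of $\bP^1$. We evaluate none of these
integrals, and use only that they vanish when the integrand has too small a
degree. This already forces an equation as in Theorem \ref{thm:C}, with
\emph{some self-adjoint operator} in place of $K$. The part of that operator
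which does not raise the length of partitions can be read off from the unstable
vertices of genus zero, and it is $J$. By self-adjointness the rest is $J^*$.

The closest earlier arguments are those of \cite{FP2,OP1}. From them we take
the bundles on the space of stable maps, the use of vanishing descendent
integrals, the tree function, and the observation that markings with positive
powers of $\psi$ must separate in genus zero. Our Lemma \ref{lem:span} takes
the place of the rank computations in \cite{FP2}. The pairing form of the
localization formula is that of \cite{OP2}. The normalization in
Lemma \ref{lem:Psi} is a Birkhoff factorization, a device familiar from
\cite{CG}. Theorem \ref{thm:R} and Lemma \ref{lem:R0} are due to Zhou
\cite{Zho}, and we include their short proofs.

Section \ref{sec:initial} treats $\tau=0$, where the degree two case of
Theorem \ref{thm:C} replaces the appeal to \cite{FP1}. Theorem \ref{thm:R} is
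proved in Section \ref{sec:R}. Theorem \ref{thm:C} is proved in
Section \ref{sec:C}, which does not depend on Sections \ref{sec:initial}
and \ref{sec:R}.

\section{The Initial Values}\label{sec:initial}

We show that at $\tau=0$ both sides of \eqref{eqn:MV} equal
\begin{equation}\label{eqn:initial}
\exp\sum_{m\ge1}\frac{\ii^{\,m-1}}{2\sin(m\lambda/2)}\,\frac{p_m}{m}.
\end{equation}

\begin{lemma}\label{lem:R0}
$R(\lambda;0;p)^\bullet$ is given by \eqref{eqn:initial}.
\end{lemma}

\begin{proof}
We use the standard identities of \cite[I.1, Examples 1--3; I.3, Example 2;
I.4]{Mac}. Let $h$ run over the hook lengths of $\nu$. Together with the
numbers $\nu_a-\nu_b+b-a$ for $a<b\le l(\nu)$, they form the multiset
$\bigcup_{a\le l(\nu)}\{1,\dots,\nu_a+l(\nu)-a\}$. Hence
$V_\nu=\prod_h(2\sin(h\lambda/2))^{-1}$. With $n(\nu)=\sum_i(i-1)\nu_i$ and
$\nu'$ the transpose of $\nu$, one has
$$
\sum_hh=n(\nu)+n(\nu')+|\nu|,\qquad \kappa_\nu=2n(\nu')-2n(\nu),
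$$
and the substitution $p_m\mapsto1/(1-q^m)$ sends $s_\nu$ to
$q^{n(\nu)}/\prod_h(1-q^h)$. Take $q=e^{-\ii\lambda}$, so that
$1-q^h=2\ii\,q^{h/2}\sin(h\lambda/2)$. Then the substitution
$$
p_m\mapsto\bar p_m=\frac{(\ii\,q^{1/2})^m}{1-q^m}
=\frac{\ii^{\,m-1}}{2\sin(m\lambda/2)}
$$
sends $s_\nu$ to $q^{-\kappa_\nu/4}V_\nu=e^{\ii\kappa_\nu\lambda/4}V_\nu$.
The lemma is now the Cauchy identity
$\sum_\nu s_\nu(\bar p)s_\nu(p)=\exp\sum_m\bar p_mp_m/m$.
\end{proof}

\begin{lemma}\label{lem:C0}
Theorem \ref{thm:C} implies that $\cC(\lambda;0;p)^\bullet$ is given by
\eqref{eqn:initial}.
\end{lemma}

\begin{proof}
Let $\tau=0$ or $\tau=-1$. Then $\cC_\mu=0$ for $l(\mu)>1$, and the product of
the three factors $\Lambda_g^\vee$ is $\lambda_g$ by \eqref{eqn:Mumford}. So
$$
\cC_{(m)}(\lambda;0)=\frac{\ii^{\,m-1}}{m}\,\eta(m\lambda),\qquad
\cC_{(1)}(\lambda;-1)=\eta(\lambda),
$$
where $\eta(\lambda)=\lambda^{-1}+\sum_{g\ge1}\lambda^{2g-1}
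\int_{\Mbar_{g,1}}\lambda_g\psi_1^{2g-2}$. In degree two, integrating
Theorem \ref{thm:C} from $\tau=0$ to $\tau=-1$ gives
$$
\eta(\lambda)^2p_1^2
=e^{-\ii\lambda K}\bigl(\eta(\lambda)^2p_1^2+\ii\,\eta(2\lambda)p_2\bigr).
$$
Since $K$ interchanges $p_1^2$ and $p_2$, the coefficient of $p_1^2$ reads
$$
\eta(\lambda)^2=\eta(\lambda)^2\cos\lambda+\eta(2\lambda)\sin\lambda.
$$
Thus the even power series
$\rho(\lambda)=\log\bigl(2\sin(\lambda/2)\,\eta(\lambda)\bigr)$ satisfies
$\rho(2\lambda)=2\rho(\lambda)$. This forces $\rho=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:R}}\label{sec:R}

For $\sigma\in S_d$ of cycle type $\mu$, write $p_\sigma=p_\mu$. Multiplying
$\sigma$ by a transposition $(a\,b)$ joins the cycles through $a$ and $b$ if
they are distinct, and otherwise cuts their common cycle in two. An $i$-cycle
and another $j$-cycle are joined by $ij$ transpositions. In an $(i+j)$-cycle
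there are $i+j$ ordered pairs $(a,b)$ with $b=\sigma^i(a)$, and each produces
cycles of lengths $i$ and $j$. Hence, as in \cite{Gou},
$$
Kp_\sigma=\sum_{a<b}p_{(a\,b)\sigma}.
$$
The sum of all transpositions acts on the irreducible representation $\nu$ by
the scalar $\kappa_\nu/2$ \cite[I.7, Example 7]{Mac}. Since
$s_\nu=\frac1{d!}\sum_\sigma\chi_\nu(\sigma)p_\sigma$, we get
$Ks_\nu=\frac12\kappa_\nu s_\nu$, and Theorem \ref{thm:R} follows. \qed

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

\subsection{The vertex series}

We first add descendents to $\cC^\bullet$. Take variables $t_1,t_2,\dots$,
write $\|\alpha\|=\sum_kk\alpha_k$ for a monomial
$t^\alpha=\prod_kt_k^{\alpha_k}$, and put
$$
\theta(z)=\sum_{k\ge1}t_k\theta_k(z),\qquad
\theta_k(z)=-kz\prod_{j=1}^{k-1}(1+jz).
$$
Let $\epsilon_1,\dots,\epsilon_g$ be the Chern roots of $\bE$. For a partition
$\mu$ of length $l\ge1$, define
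\begin{align*}
\Theta_{g,\mu}(x)&=(1-x)^{l-1}
\prod_{i=1}^l\prod_{a=1}^{\mu_i-1}\Bigl(1-\frac{ax}{\mu_i}\Bigr)
\prod_{j=1}^g(1+x\epsilon_j)(1-x-x\epsilon_j),\\
I_{g,\mu}(x;t)&=\prod_{i=1}^l\frac{\mu_i^{\mu_i}}{\mu_i!}
\sum_{n\ge0}\frac1{n!}\int_{\Mbar_{g,l+n}}
\frac{\Lambda_g^\vee(1)\,\Theta_{g,\mu}(x)\prod_{j=1}^n\theta(\psi_{l+j})}
{\prod_{i=1}^l(1-\mu_i\psi_i)}.
\end{align*}
Unstable integrals have their usual meaning:
\begin{equation}\label{eqn:unstable}
\begin{gathered}
\int_{\Mbar_{0,1}}\frac1{\omega-\psi_1}=\omega,\qquad
\int_{\Mbar_{0,2}}\frac{\psi_2^k}{\omega-\psi_1}=(-\omega)^k,\\
\int_{\Mbar_{0,2}}\frac1{(\omega-\psi_1)(\omega'-\psi_2)}
=\frac1{\omega+\omega'}.
\end{gathered}
\end{equation}
This agrees with the convention in the introduction. Finally, set
$$
b(g,\mu)=2g-2+l(\mu)+|\mu|,\qquad
Z(\beta;x;t)=\exp\sum_{g\ge0,\ \mu\ne\emptyset}
\beta^{b(g,\mu)}I_{g,\mu}(x;t)\frac{p_\mu}{|\Aut(\mu)|}.
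$$

We record three properties of $Z$. First, $\Theta_{g,\mu}$ has degree at most
$2g-1+|\mu|\le b(g,\mu)$ in $x$. Hence
\begin{equation}\label{eqn:order}
\text{the coefficient of $x^k$ in $Z$ is divisible by $\beta^k$.}
\end{equation}

Second, we have
$$
\tau^{b(g,\mu)}\Theta_{g,\mu}(-1/\tau)
=(-1)^g[\tau(\tau+1)]^{l-1}\Lambda_g^\vee(\tau)\Lambda_g^\vee(-\tau-1)
\prod_{i=1}^l\prod_{a=1}^{\mu_i-1}\Bigl(\tau+\frac a{\mu_i}\Bigr)
$$
and $(-1)^g\ii^{\,b(g,\mu)}=-\ii^{\,|\mu|+l}$. Comparing definitions gives
\begin{equation}\label{eqn:ZC}
Z_d(\ii\,\tau\lambda;-1/\tau;0)=\lambda^d\,\cC(\lambda;\tau;p)^\bullet_d.
\end{equation}

Third, the dilaton equation says that adding a marking with insertion $\psi$
multiplies a Hodge integral over $\Mbar_{g,N}$ by $2g-2+N$. It also holds for
the integrals \eqref{eqn:unstable}. Since $\theta_1(z)=-z$, it gives
$$
-\pa_{t_1}I_{g,\mu}
=\Bigl(b(g,\mu)-|\mu|+\sum_kt_k\pa_{t_k}\Bigr)I_{g,\mu}.
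$$
So the derivation
$\beta\pa_\beta-\sum_mmp_m\pa_{p_m}+\pa_{t_1}+\sum_kt_k\pa_{t_k}$ kills
$\log Z$, and therefore kills $Z$. That is,
\begin{equation}\label{eqn:dilaton}
\beta\pa_\beta Z_d=\Bigl(d-\pa_{t_1}-\sum_kt_k\pa_{t_k}\Bigr)Z_d.
\end{equation}

\subsection{Localization}

The next lemma is the only place where stable maps appear. Let $t'$ be a second
set of variables, and $\theta'=\sum_kt'_k\theta_k$.

\begin{lemma}\label{lem:bound}
Every monomial $\beta^rx^kt^\alpha t'^{\alpha'}$ occurring in
$\langle Z_d(\beta;x;t),Z_d(-\beta;0;t')\rangle$ satisfies
\begin{equation}\label{eqn:bound}
r\le k+\|\alpha\|+\|\alpha'\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bC^*$ act on $\bP^1$ with tangent weights $1$ at $0$ and $-1$ at
$\infty$; we set the equivariant parameter equal to $1$. The ideal sheaf
$L=\cO(-[0])$ has weight $-1$ at $0$ and weight $0$ at $\infty$. For $d>0$, let
$\pi$ and $f$ be the universal curve and the universal map over
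$\Mbar=\Mbar_{g,n+n'}(\bP^1,d)$. Consider the equivariant vector bundle
$W=\bE\oplus R^1\pi_*f^*L$, its Chern polynomial $c_x(W)=\sum_kx^kc_k(W)$, and
the series
\begin{multline*}
G=\sum_{d>0}\ \sum_{g,n,n'\ge0}\frac{Q^d\beta^{2g-2+2d}}{n!\,n'!}\\
\cdot\int_{[\Mbar]^{\mathrm{vir}}}c_x(W)
\prod_{j\le n}\ev_j^*[0]\,\theta(\psi_j)
\prod_{j>n}\ev_j^*[\infty]\,\theta'(-\psi_j).
\end{multline*}
The stack $\Mbar$ is proper, of virtual dimension $r+n+n'$ with $r=2g-2+2d$.
The coefficient of $x^kt^\alpha t'^{\alpha'}$ in the integrand is a sum of
equivariant classes of degree at most $k+\|\alpha\|+\|\alpha'\|+n+n'$. A class
of degree less than the virtual dimension has integral zero. So all monomials
of $G$ satisfy \eqref{eqn:bound}. This condition is preserved by products, so
it suffices to prove
\begin{equation}\label{eqn:pairing}
\exp G=\sum_{d\ge0}Q^d\langle Z_d(\beta;x;t),Z_d(-\beta;0;t')\rangle.
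\end{equation}

We recall the localization formula \cite[Section 4]{GP}. The fixed loci are
indexed by connected bipartite graphs $\Gamma$. An edge of degree $m$ is the
cover $\zeta\mapsto\zeta^m$ of $\bP^1$. A vertex $v$ is a contracted curve or a
point, lying over a fixed point with tangent weight $w=\pm1$. It has a genus
$g_v$ and $n_v$ markings, and the degrees of its edges form a partition $\mu$,
of length $l$. The graph contributes $1/|\Aut(\Gamma)|$ times the integral over
$\prod_v\Mbar_{g_v,l+n_v}$ of the restricted integrand multiplied by
\begin{equation}\label{eqn:GP}
\prod_{\text{edges}}\frac{(-1)^m}{m}\Bigl(\frac{m^m}{m!}\Bigr)^2\
\prod_{\text{vertices}}
\frac{w^{l-1}\Lambda_{g_v}^\vee(w)}{\prod_{i=1}^l(w/\mu_i-\psi_i)}.
\end{equation}
Unstable vertices are evaluated by \eqref{eqn:unstable}.

The restriction of $W$ is computed in $K$-theory by the normalization sequence.
Up to trivial summands of weight zero, a vertex contributes
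$$
\bE_v\oplus\bigl(\bE_v^\vee\oplus\cO^{\oplus(l-1)}\bigr)\otimes L|_{f(v)}.
$$
An edge of degree $m$ contributes $H^1(\bP^1,\cO(-m[0]))$, which has basis
$\zeta^a$ and weights $-a/m$ for $0<a<m$. Group each edge with its vertex over
$0$. Then $c_x(W)$ has a factor $\Theta_{g_v,\mu}(x)$ for each vertex over $0$.
For each vertex over $\infty$ it has a factor $c_x(\bE_v)c_x(\bE_v^\vee)$,
which is $1$ by \eqref{eqn:Mumford}.

The evaluation classes force the first $n$ markings to lie over $0$ and the
others over $\infty$, and give a factor $w$ for each marking. At a vertex over
$\infty$, substitute $\psi_i\mapsto-\psi_i$ and
$\lambda_j\mapsto(-1)^j\lambda_j$. The vertex integral becomes the one with
$w=1$ and insertions $\theta'(\psi_j)$, times the sign
$$
(-1)^{3g_v-3+l+n_v}\cdot(-1)^{(l-1)+g_v+l}\cdot(-1)^{n_v}=(-1)^l.
$$
The three factors come from the dimension, from \eqref{eqn:GP}, and from the
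markings. The same sign results from \eqref{eqn:unstable} in the unstable
cases. With the signs $(-1)^m$ of the adjacent edges, it becomes
$(-1)^{b(g_v,\mu)}$.

Note also that $2g-2+2d=\sum_vb(g_v,\mu)$. After summing over the markings,
$\exp G$ is therefore the automorphism-weighted sum over possibly disconnected
bipartite graphs without isolated vertices, with the factors
$$
\beta^{b(g_v,\mu)}I_{g_v,\mu}(x;t),\qquad
(-\beta)^{b(g_v,\mu)}I_{g_v,\mu}(0;t'),\qquad mQ^m
$$
for a vertex over $0$, a vertex over $\infty$, and an edge of degree $m$. Here
the factor $m$ combines the $1/m$ in \eqref{eqn:GP} with the numerator of
$1/(1/m-\psi)=m/(1-m\psi)$ at both ends of the edge. Such a graph is a
collection of vertices over $0$, a collection of vertices over $\infty$, and a
degree-preserving matching of their half-edges. The two collections are
enumerated by $Z(\beta;x;t)$ and $Z(-\beta;0;t')$. The matchings between
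half-edges of degrees $\mu$ and $\nu$, counted with the factor $\prod m$, give
$z_\mu\delta_{\mu\nu}=\langle p_\mu,p_\nu\rangle$. This proves
\eqref{eqn:pairing}.
\end{proof}

\subsection{The leading terms}

From now on fix $d\ge1$, and write
$$
Z_d(\beta;0;t)=\sum_\alpha Z_\alpha(\beta)\,t^\alpha,\qquad
Z_\alpha\in B_d[[\beta]].
$$
Call $r+l(\nu)$ the \emph{level} of the monomial $\beta^rp_\nu$. The term
$(g,\mu)$ of $\log Z$ has level $|\mu|+2(g+l(\mu)-1)$. So the terms of
$Z_\alpha$ have level $d$ or level at least $d+2$, and those of level $d$
involve only the $I_{0,(m)}$. Let $U_\alpha\in B_d$ be the level $d$ part of
$Z_\alpha$, evaluated at $\beta=1$.

Since $\theta(z)$ is divisible by $z$ and $\dim\Mbar_{0,1+n}<n$, only the
unstable terms $n=0,1$ contribute to $I_{0,(m)}$. Thus
$$
I_{0,(m)}(0;t)=\frac1m\cdot\frac{m^m}{m!}\Bigl(\frac1m+\theta(-1/m)\Bigr).
$$
Let $T=T(X)$ be the tree function, the power series defined by $T=Xe^T$. By
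Lagrange inversion, the coefficient of $X^m$ in $T^k$ is
$$
\frac km\,\frac{m^{m-k}}{(m-k)!}=\frac{m^m}{m!}\,\theta_k(-1/m),
$$
where both sides are zero for $m<k$. For $F=\sum_{m\ge1}F_mX^m$, write
$\{F\}=\sum_mF_mp_m/m$. We have shown that
\begin{equation}\label{eqn:leading}
\sum_\alpha U_\alpha t^\alpha
=\Bigl(\exp\Bigl\{T+\sum_{k\ge1}t_kT^k\Bigr\}\Bigr)_d.
\end{equation}

\begin{lemma}\label{lem:span}
For every partition $\mu$ of $d$, the vector $e^Jp_\mu$ is a linear combination
of the $U_\alpha$ with $\|\alpha\|\le d-l(\mu)$.
\end{lemma}

\begin{proof}
Let $\varphi(X)=\sum_{m\ge1}y_mX^m$, where $y_1=1$ and $y_m$ is a variable of
degree $m-1$ for $m\ge2$. Let $D(s,X)$ be the unique power series in $X$
without constant term such that $D=\varphi(Xe^{sD})$. Implicit differentiation
gives Burgers' equation $\pa_sD=D\,X\pa_XD$. On the other hand, the definition
of $J$ gives $J\exp\{F\}=\{F\,X\pa_XF\}\exp\{F\}$ for any $F$. Hence
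$\exp\{D\}=e^{sJ}\exp\{\varphi\}$, and in particular
\begin{equation}\label{eqn:Burgers}
\bigl(\exp\{D(1,X)\}\bigr)_d=\sum_{|\mu|=d}\frac{y_\mu}{z_\mu}\,e^Jp_\mu.
\end{equation}
The monomials $y_\mu=\prod_iy_{\mu_i}$ in this sum are distinct, and $y_\mu$
has degree $d-l(\mu)$.

To compare \eqref{eqn:Burgers} with \eqref{eqn:leading}, we solve
\begin{equation}\label{eqn:Phi}
z+\Phi(z)=\varphi\bigl(ze^{\gamma+\Phi(z)}\bigr)
\end{equation}
for $\gamma=\sum_{j\ge1}\gamma_j$ and $\Phi=\sum_{j\ge1}\Phi_j$. We require
$\gamma_j\in\bQ[y]$ and $\Phi_j\in z\,\bQ[y][z]$ to be homogeneous of degree
$j$ in $y$, with $\deg_z\Phi_j\le j$. Rewrite \eqref{eqn:Phi} as
$$
(1-z)\Phi-\gamma z=z\bigl(e^{\gamma+\Phi}-1-\gamma-\Phi\bigr)
+\sum_{m\ge2}y_mz^me^{m(\gamma+\Phi)}.
$$
Let $P_j(z)$ be the part of degree $j$ in $y$ of the right-hand side. It
involves only the $\gamma_i$ and $\Phi_i$ with $i<j$. By induction it is
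divisible by $z$ and has degree at most $j+1$ in $z$. So we may take
$$
\gamma_j=-P_j(1),\qquad \Phi_j=\frac{P_j(z)-P_j(1)z}{1-z}.
$$

Write $\Phi=\sum_{k\ge1}t_k(y)z^k$. All terms of $t_k(y)$ have degree at least
$k$. Putting $z=T=Xe^T$ in \eqref{eqn:Phi} shows that $F=T+\Phi(T)$ satisfies
$F=\varphi(e^\gamma Xe^F)$, so $F=D(1,e^\gamma X)$. Now \eqref{eqn:leading} and
\eqref{eqn:Burgers} give
$$
\sum_{|\mu|=d}\frac{y_\mu}{z_\mu}\,e^Jp_\mu
=e^{-d\gamma}\sum_\alpha t(y)^\alpha\,U_\alpha.
$$
All terms of $e^{-d\gamma}t(y)^\alpha$ have degree at least $\|\alpha\|$.
Taking the coefficient of $y_\mu$ proves the lemma.
\end{proof}

\subsection{Conclusion of the proof}

Let $\cA\subset B_d((\beta))$ be the $\bQ$-span of the series
$$
\beta^{-j}Z_\alpha(\beta),\qquad j\ge\|\alpha\|.
$$
It is closed under multiplication by $\beta^{-1}$. It is also closed under
$\pa_\beta$, because \eqref{eqn:dilaton} expresses $\beta\pa_\beta Z_\alpha$ as
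a combination of $Z_\alpha$ and one $Z_{\alpha'}$ with
$\|\alpha'\|=\|\alpha\|+1$.

\begin{lemma}\label{lem:Psi}
For every partition $\mu$ of $d$, the space $\cA$ contains a series
$$
\Psi_\mu=e^{\beta J}p_\mu+\bigl(\text{terms $\beta^rp_\nu$ with $r\ge1$ and
level at least $l(\mu)+2$}\bigr).
$$
\end{lemma}

\begin{proof}
We use descending induction on $l(\mu)$. Write
$e^Jp_\mu=\sum_\alpha a_\alpha U_\alpha$ as in Lemma \ref{lem:span}. Then
$\beta^{l(\mu)-d}\sum_\alpha a_\alpha Z_\alpha$ lies in $\cA$. Since $J$ lowers
length by one, its part of level $l(\mu)$ is $e^{\beta J}p_\mu$. Its other
terms have level at least $l(\mu)+2$.

Suppose that one of these other terms, $a\beta^rp_\nu$, has $r\le0$. Then
$l(\nu)>l(\mu)$, so $\Psi_\nu$ has been constructed. Subtracting
$a\beta^r\Psi_\nu\in\cA$ removes this term. Apart from that, it changes only
terms of level at least $l(\mu)+2$ with exponent greater than $r$. Working
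upward from the lowest exponent, we remove all such terms in finitely many
steps.
\end{proof}

Define a power series $\Psi(\beta)$ of operators on $B_d$ by
$\Psi(\beta)p_\mu=\Psi_\mu(\beta)$, so that $\Psi(0)=1$. Call a power series
$v\in B_d[[\beta]]$ \emph{admissible} if, for every $w\in\cA$, the series
$\langle v(\beta),w(-\beta)\rangle$ contains no positive power of $\beta$. By
Lemma \ref{lem:bound} with $k=0$, every power series in $\cA$ is admissible. By
\eqref{eqn:order} we can write
\begin{equation}\label{eqn:Y}
Z_d(\beta;x;0)=\sum_{k\ge0}(x\beta)^kY_k(\beta),\qquad Y_k\in B_d[[\beta]].
\end{equation}
By Lemma \ref{lem:bound} with $\alpha=0$, every $Y_k$ is admissible.

If $v$ is admissible, then $\langle v(\beta),\Psi_\mu(-\beta)\rangle$ is a
power series without positive powers, hence a constant. In other words,
$\Psi(-\beta)^*v(\beta)=v(0)$. Taking $v=\Psi_\mu$ for all $\mu$ gives
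\begin{equation}\label{eqn:unitary}
\Psi(-\beta)^*\Psi(\beta)=1,
\end{equation}
and therefore
\begin{equation}\label{eqn:flow}
v(\beta)=\Psi(\beta)v(0)\qquad\text{for every admissible }v.
\end{equation}
Apply \eqref{eqn:flow} to $v=\pa_\beta\Psi_\mu\in\cA$. We get
$\pa_\beta\Psi=\Psi H$, where $H$ is the coefficient of $\beta$ in $\Psi$.
Hence $\Psi(\beta)=e^{\beta H}$.

We now identify $H$. By Lemma \ref{lem:Psi}, $H=J+N$, where $N$ strictly raises
the length of partitions. The linear term of \eqref{eqn:unitary} says that
$H=H^*$, that is,
$$
N-J^*=N^*-J.
$$
The left-hand side strictly raises length and the right-hand side strictly
lowers it, so both vanish. Thus $H=J+J^*=K$.

Finally, apply \eqref{eqn:flow} to each $Y_k$ in \eqref{eqn:Y}, and put
$\beta=\ii\,\tau\lambda$ and $x=-1/\tau$. By \eqref{eqn:ZC},
$$
\lambda^d\,\cC(\lambda;\tau;p)^\bullet_d
=e^{\ii\tau\lambda K}\sum_{k\ge0}(-\ii\,\lambda)^kY_k(0).
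$$
The sum on the right does not depend on $\tau$. This proves
Theorem \ref{thm:C}. Together with Theorem \ref{thm:R} and Lemmas \ref{lem:R0}
and \ref{lem:C0}, it proves the Main Theorem. \qed

\begin{remark}
Two inputs of the earlier proofs come out along the way. The case $v=Y_0$ of
\eqref{eqn:flow} reads $Z(\beta;0;0)=e^{\beta K}e^{p_1}$, which is the ELSV
formula. Lemma \ref{lem:C0} recovers the values of
$\int_{\Mbar_{g,1}}\lambda_g\psi_1^{2g-2}$ found in \cite{FP1}.
\end{remark}

\end{document}
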